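\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KL}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\spn}{span}

\title{Estimation of Gaussian graphical models\\ and the Colin de Verdi\`ere number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every graph on $p$ vertices and up to logarithmic factors, how many observations are needed to estimate in Kullback--Leibler loss a Gaussian law which is Markov with respect to this graph. No condition is put on the covariance matrix. The answer is the semidefinite Colin de Verdi\`ere number $\nu$ of the graph. With $n<\nu$ observations, the minimax risk is infinite. With $n\geq c\,\nu\log^2p$ observations, a procedure which does not know the graph achieves the parametric rate, up to logarithmic factors. The proof shows that $\nu$ and the Gram dimension of a graph agree up to a factor of order $\log p$. A similar characterization holds for every linear concentration model.
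\end{abstract}

\section{Introduction}

We observe $n$ independent vectors $X_1,\ldots,X_n$ drawn from a centered Gaussian law $\PP_C$ on $\R^p$ with invertible covariance matrix $C$. This law is Markov with respect to a graph $g$ on $\{1,\ldots,p\}$ when $(C^{-1})_{ij}=0$ for all distinct non-adjacent $i,j$. Such laws depend on $d_g=p+|g|$ parameters, where $|g|$ is the number of edges. Dempster~\cite{De} introduced them in order to estimate a Gaussian law from few observations. We ask which graphs make this possible when $n$ is smaller than $p$.

For several related problems, the relevant feature of the graph is its degree $D$. Giraud~\cite{G} estimates by model selection the coefficients of the regression of each variable on the others. His procedure needs no eigenvalue condition and handles degrees up to about $n/(2\log p)$. He points out, however, that the estimated coefficients need not be those of any Gaussian law. Misra {\it et al.}~\cite{MVL} and Kelner {\it et al.}~\cite{KKMM} recover the graph from $O(D\log p)$ observations when the non-zero partial correlations are bounded away from zero. The existence of the maximum likelihood estimator has been studied by Buhl~\cite{Bu}, Uhler~\cite{U}, Gross and Sullivant~\cite{GS} and Bernstein {\it et al.}~\cite{Be}, and $D+1$ observations are enough for it~\cite{GS}. None of these results bounds the error made on the law itself.

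The usual bounds for the concentration matrix $C^{-1}$ involve norms of $C$ and $C^{-1}$, see e.g.\ Ravikumar {\it et al.}~\cite{RWRY}. Devroye {\it et al.}~\cite{DMR} obtain the minimax rate $1\wedge\sqrt{d_g/n}$ in total variation with no such dependence, but this rate is informative only when $n>d_g\geq p$. For $n<p$, bounds free of the spectrum of $C$ are available under other structures, such as a sparse Cholesky factor (Verzelen~\cite{V}) or a Kronecker product (Franks {\it et al.}~\cite{FORW}).

We treat here an arbitrary graph. Our criterion is the minimax Kullback--Leibler risk
$$R_n(g)=\inf_{\hat Q}\ \sup_{C}\ \E\big[\KL(\PP_C,\hat Q)\big],\qquad \KL(P,Q)=\int\log\frac{dP}{dQ}\,dP.$$
The supremum runs over all the laws which are Markov with respect to $g$, and $\hat Q$ is any probability measure computed from the sample. Our main result says that $R_n(g)$ drops from $+\infty$ to nearly $d_g/n$ when $n$ goes from $\nu(g)$ to $c\,\nu(g)\log^2p$. Here $\nu(g)$ is van der Holst's version~\cite{H} of a spectral invariant of Colin de Verdi\`ere~\cite{CdV}. It is not controlled by the degree: it is at most 2 for a tree, and can be of order $\sqrt p$ for a graph of degree 3.

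The upper bound goes through a second invariant, the Gram dimension $\gd(g)$ of Laurent and Varvitsiotis~\cite{LV}. They proved that $\nu(g)\leq\gd(g)$ and asked whether equality always holds. To our knowledge, the only general converse so far was the polynomial one that follows from the excluded grid theorem~\cite{CT}. We prove that $\gd(g)\leq 28\,\nu(g)\log_2(2p)$.

Section~\ref{procedure} describes the estimation procedure. The results are stated and discussed in Section~\ref{results}, Section~\ref{conclusion} lists their limitations, and Section~\ref{proofs} contains the proofs.

\subsection*{A few notations}

\subsubsection*{a. Matrices and models}
We assume that $p\geq2$ and $n\geq 1$, and we write $c$ for numerical constants which may change from line to line. The norm $\|\cdot\|$ and the scalar product $\langle\cdot,\cdot\rangle$ are those of Frobenius, and $A\preceq B$ means that $B-A$ is positive semidefinite. We write $Q_K$ for the centered Gaussian law with concentration matrix $K$.

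A \emph{model} is a linear space $L$ of symmetric matrices which contains a positive definite matrix. The set of its positive definite elements is $L^+$. For a subspace $U$ of $\R^p$, we write $L|_U$ for the space of the restrictions to $U$ of the quadratic forms $x\mapsto x^TAx$, $A\in L$. The model of a graph $g$ is
$$L_g=\{A=A^T:\ A_{ij}=0\text{ if } i\neq j\text{ and } ij\text{ is not an edge}\},\qquad \dim L_g=d_g.$$

\subsubsection*{b. Two invariants}
The \emph{Colin de Verdi\`ere number} $\nu(L)$ is the largest dimension of a subspace $U$ such that $U=\ker M$ for some $M\succeq0$ in $L$, and $L|_U$ contains all the quadratic forms on $U$. The last requirement is known as the strong Arnold property.

The \emph{Gram dimension} $\gd(L)$ is the smallest $k$ with the following property: for every $Y\succeq0$, there is a matrix $X\in\R^{p\times k}$ such that $\tr(AXX^T)=\tr(AY)$ for all $A\in L$.

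Both numbers are unchanged by a congruence $L\mapsto G^TLG$ with $G$ invertible. We set $\nu(g)=\nu(L_g)$, which is denoted $\nu^=(g)$ in~\cite{LV}, and $\gd(g)=\gd(L_g)$.

\section{Estimation procedure}\label{procedure}

We split the sample into two parts, of sizes $n_1=\lceil n/2\rceil$ and $n_2=n-n_1$. The first part gives a rough location of $C^{-1}$ in each model. The second part is used to aggregate the laws lying around these locations.

\subsection{Collection of graphs and estimators}
All the graphs on $\{1,\ldots,p\}$ are candidates. We give them probabilities $\pi_g$ proportional to $p^{-2|g|}$. Since $\sum_gp^{-2|g|}=(1+p^{-2})^{p(p-1)/2}\leq e$, we have
\begin{equation}\label{weights}
-\log\pi_g\leq1+2|g|\log p.
\end{equation}
Let $S=n_1^{-1}\sum_{i\leq n_1}X_iX_i^T$. We denote by $\hat K_g$ the maximizer of $\log\det K-\tr(KS)$ on $L_g^+$, and we set $\hat K_g=I$ when there is no maximizer.

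\subsection{Aggregation procedure}
Given a model $L$ and $K_0\in L^+$, we define a probability $\mu_{L,K_0}$ on $L^+$ as follows. Draw an integer $j\geq1$ with probability $2^{-j}$, and then draw a matrix uniformly in the bounded convex set
$$\mathcal B_j=\{B\in L^+:\ \tr(K_0^{-1}B)\leq2^j\}.$$
We use $\mu=\sum_g\pi_g\,\mu_{L_g,\hat K_g}$ as a prior on the concentration matrix. Let $\mu_i$ be the posterior given the first $i$ observations of the second part. Our estimator is
\begin{equation}\label{estimator}
\hat Q=\frac1{n_2+1}\sum_{i=0}^{n_2}\int Q_K\,d\mu_i(K).
\end{equation}
This is the progressive mixture rule of Barron~\cite{Bar} and Catoni~\cite{Ca}. Priors centered at $\hat K_g$ also appear in Liu and Martin~\cite{LM}. The procedure has no tuning parameter.

\section{The main result}\label{results}

\begin{theorem}\label{main}
There is a numerical constant $c$ such that the following holds for every graph $g$ on $p$ vertices.
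\begin{enumerate}
\item[(i)] If $n<\nu(g)$, then $R_n(g)=+\infty$. Moreover, for any estimator and any $\alpha\in(0,1)$, there is a matrix $C$ with $C^{-1}\in L_g^+$ for which the loss exceeds $2\log(1/\alpha)$ with probability at least $1-\alpha$.
\item[(ii)] If $n\geq\gd(g)$, and in particular if $n\geq28\,\nu(g)\log_2(2p)$, then $R_n(g)<+\infty$.
\item[(iii)] If $n\geq c\,\nu(g)\log^2p$, then the estimator~\eqref{estimator} fulfills
\begin{equation}\label{rate}
\sup_{C^{-1}\in L_g^+}\E\big[\KL(\PP_C,\hat Q)\big]\leq c\,\frac{d_g}{n}\,\log(p)\log(np).
\end{equation}
The same bound holds for the Stein risk $\E[\KL(Q_{\hat K},\PP_C)]$ of the maximum likelihood estimator $\hat K$ on $L_g^+$, computed from the whole sample.
\end{enumerate}
\end{theorem}

In (i) the statistician may know the graph, and the statement remains true when the two arguments of $\KL$ are exchanged. When $\nu(g)=\gd(g)$, parts (i) and (ii) give the exact threshold for the finiteness of the risk. This is the case for chordal graphs and for the graphs with $\nu(g)\leq4$, see~\cite{LV}.

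The upper bounds combine two results. The first one is deterministic.

\begin{theorem}\label{gram}
Every graph $g$ on $p$ vertices satisfies $\gd(g)\leq28\,\nu(g)\log_2(2p)$.
\end{theorem}

The second one is an oracle inequality, in which $C^{-1}$ need not be sparse. We write $\lambda(C,K)$ for the smallest $\lambda\geq1$ such that $\lambda^{-1}K^{-1}\preceq C\preceq\lambda K^{-1}$. It equals 1 when $K=C^{-1}$, whatever the spectrum of $C$.

\begin{theorem}\label{oracle}
Let $C$ be any positive definite matrix. For every graph $g$ such that
\begin{equation}\label{condition}
n\geq26\,\gd(g)\log p
\end{equation}
and every $K\in L_g^+$, the estimator~\eqref{estimator} fulfills
$$\E\big[\KL(\PP_C,\hat Q)\big]\leq\KL(\PP_C,Q_K)+c\,\frac{d_g}{n}\,\log(p)\log\big(np\,\lambda(C,K)\big).$$
\end{theorem}

\subsection{What becomes of the condition on the degree?}

We recall that $\nu$ does not increase when we take a minor of a graph, and that it equals $k$ for the complete graph on $k$ vertices~\cite{H}. Besides, $\gd(g)\leq\sqrt{2d_g}$ by a theorem of Barvinok~\cite{Bv}, and $\gd(g)\leq\tw(g)+1$, where $\tw$ is the treewidth~\cite{LV}.

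\begin{corollary}\label{degree}
Let $3\leq D<p$. If $n<\lfloor\frac12\sqrt{p(D-2)}\rfloor$, then $R_n(g)=+\infty$ for some graph of degree at most $D$. If $n\geq26\sqrt{p(D+2)}\,\log p$, then~\eqref{rate} holds for all the graphs of degree at most $D$.
\end{corollary}

Indeed, set $k=\lfloor\frac12\sqrt{p(D-2)}\rfloor$ and replace each vertex of the complete graph on $k$ vertices by a path with $\lceil(k-1)/(D-2)\rceil$ vertices, along which its edges are spread. This gives a graph with degree at most $D$, with at most $p$ vertices and with $\nu\geq k$. The second claim follows from Theorem~\ref{oracle} and $2d_g\leq p(D+2)$. So the largest degree that can always be handled is about $n^2/p$ for the law, whereas it is about $n/\log p$ for the regression coefficients.

Large values of $\nu$ are common. An Erd\H os--R\'enyi graph with a fixed mean degree larger than 1 has, with high probability, a complete minor of order $\sqrt p$~\cite{FKO}. Its number $\nu$ is then of order $\sqrt p$. For a planar graph, $\nu$ is of the order of the treewidth. This is because the triangular lattice of side $k$ has $\nu\geq k$~\cite{CdV}, and a planar graph has a grid minor whose side is proportional to its treewidth~\cite{RST}.

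In general, neither the treewidth nor the number of parameters gives the threshold. For instance, $q$ disjoint copies of a cubic expander on $q$ vertices have both $\tw(g)$ and $\sqrt{d_g}$ of order $q$, while $\nu(g)\leq\gd(g)\leq\sqrt{5q}$.

\subsection{Is the graphical structure needed?}

The proof of Theorem~\ref{gram} uses the fact that $L_g$ is spanned by matrices of rank one. This may fail for other models, for example when some entries of $C^{-1}$ are required to be equal. The Gram dimension still gives the threshold in that case. We define $R_n(L)$ like $R_n(g)$, with a supremum over $C^{-1}\in L^+$.

\begin{proposition}\label{linear}
Let $L$ be any model on $\R^p$. Then $R_n(L)=+\infty$ if $3n\log_2^2(2p)<\gd(L)$, and $R_n(L)<+\infty$ if $n\geq\gd(L)$. If $n\geq26\gd(L)\log p$, then
$$R_n(L)\leq c\,\frac{\dim L}{n}\,\log(p)\log(np).$$
\end{proposition}

\section{Conclusion}\label{conclusion}

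Up to logarithmic factors, a Gaussian graphical model can be estimated uniformly from $n$ observations if and only if its Colin de Verdi\`ere number is at most $n$. Knowing the graph does not change this threshold.

We do not know whether the logarithmic factors in Theorems~\ref{main} and~\ref{gram} can be removed. The lower bound relies on very ill-conditioned matrices, and it has to: if the spectrum of $C$ lies in $[1/\kappa,\kappa]$, then Lemma~\ref{prior} below with $K_0=I$ gives a risk of order at most $d_g\log(np\kappa)/n$ for every $n$. Finally, the estimator~\eqref{estimator} is a mixture of Gaussian laws and is not meant for computation. When $g$ is known, the maximum likelihood estimator solves a convex program, but we bound only its Stein risk.

\section{Proofs}\label{proofs}

\subsection{Limits and minors of a model}

We write $\rho(P,Q)=\int\sqrt{dP\,dQ}$ for the Hellinger affinity. By Jensen's inequality, both $\KL(P,Q)$ and $\KL(Q,P)$ are at least $-2\log\rho(P,Q)$. If $\theta_1,\ldots,\theta_p$ are the eigenvalues of $K^{-1}K'$, then
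\begin{equation}\label{affinity}
\rho(Q_K,Q_{K'})^2=\prod_i\frac{2\sqrt{\theta_i}}{1+\theta_i}\leq2\Big(\frac{x^TKx}{x^TK'x}\Big)^{1/2}\quad\text{for all }x\neq0.
\end{equation}

We say that a model $L$ has \emph{property $(P_n)$} if there are constants $\beta>0$ and $\Gamma<\infty$ such that
\begin{equation}\label{kraft}
\sum_{i=1}^N\Big(\frac{\det K_0}{\det K_i}\Big)^{n/2}\leq\Gamma
\end{equation}
whenever $K_0,\ldots,K_N\in L^+$ satisfy $K_i\succeq K_0$ for all $i$, and $\rho(Q_{K_i},Q_{K_j})<\beta$ for $1\leq i<j\leq N$. This property is invariant by congruence.

A model $L'$ on $\R^p$ is a \emph{limit} of $L$ if there are invertible matrices $G_t$ and linear maps $\phi_t:L'\to L$ such that $G_t^T\phi_t(A)G_t\to A$ as $t\to\infty$, for all $A\in L'$. We call \emph{minors} of $L$ the models obtained by repeating the two following operations.
\begin{itemize}
\item \emph{Restriction:} replace $L$ by $L|_U$, where $U$ is the kernel of some $M\succeq0$ in $L$.
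\item \emph{Deletion:} replace $L$ by a subspace $L_1\subset L$ whose elements have their range in some $U\subset\R^p$, one of them being positive definite on $U$. We view $L_1$ as a model on $U$.
\end{itemize}

\begin{lemma}\label{minor}
Let $L'$ be a limit or a minor of $L$. Then $\nu(L')\leq\nu(L)$, and $L'$ has property $(P_n)$ if $L$ has.
\end{lemma}

\begin{proof}
We start with a limit. Let $M\in L'$ and $U=\ker M$ achieve $\nu(L')$, and set $W=U^\perp$. The Schur complement $\sigma(A)=A_{UU}-A_{UW}A_{WW}^{-1}A_{WU}$ is smooth near $M$. A matrix $A$ near $M$ with $\sigma(A)=0$ is positive semidefinite, with kernel $\{(x,-A_{WW}^{-1}A_{WU}x):x\in U\}$. The differential of $\sigma$ at such a matrix is the restriction of quadratic forms to this kernel. In particular, the restriction of $\sigma$ to $L'$ vanishes at $M$ and is a submersion there.

The maps $A\mapsto\sigma(G_t^T\phi_t(A)G_t)$ converge to $\sigma$ in the $C^1$ sense on a neighborhood of $M$ in $L'$. By the implicit function theorem, for $t$ large they have a zero near $M$ at which they are submersions. Hence $\nu(L)=\nu(G_t^TLG_t)\geq\dim U$.

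Next, take $K_0,\ldots,K_N$ in $L'$ as in the definition of $(P_n)$, and replace $K_0$ by $(1-\epsilon)K_0$. All the required inequalities are now strict, so the images by $\phi_t$ satisfy them for $t$ large. We get~\eqref{kraft} by letting $t\to\infty$ and then $\epsilon\to0$.

Let now $L'$ be obtained by one restriction or one deletion, and set $W=U^\perp$. We claim that the block diagonal model $L'\oplus\R J$ is a limit of $L$, for some $J$ positive definite on $W$. For a restriction, lift $A\in L|_U$ linearly to $\tilde A\in L$, and take
$$J=M_{WW},\qquad\phi_t(A\oplus bJ)=\tilde A+bt^2M,\qquad G_t=I_U\oplus t^{-1}I_W.$$
For a deletion, fix $K\in L^+$, and take
$$J=K_{WW},\qquad\phi_t(A\oplus bJ)=t^2A+bK,\qquad G_t=t^{-1}I_U\oplus I_W.$$
Both conclusions pass from $L'\oplus\R J$ to $L'$ by considering the matrices $A\oplus J$.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{main}}

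\begin{lemma}\label{estimable}
Assume that there are $\alpha\in(0,1)$ and an estimator $\tilde Q$, based on $n$ observations, such that for every $K\in L^+$ we have $\rho(\tilde Q,Q_K)\geq\alpha$ with probability at least $\alpha$ under $Q_K^{\otimes n}$. Then $L$ has property $(P_n)$.
\end{lemma}

\begin{proof}
Set $\beta=\alpha^2/2$, take $K_0,\ldots,K_N$ as in the definition of $(P_n)$, and let $\Omega_i$ be the event $\{\rho(\tilde Q,Q_{K_i})\geq\alpha\}$ for $i\geq 1$. Suppose that $m$ of these events occur. The Cauchy--Schwarz inequality, applied to the sum of the square roots of the $m$ corresponding densities, gives $(m\alpha)^2\leq m+m^2\beta$. So $m\leq2/\alpha^2$.

Since $K_i\succeq K_0$, we have $dQ_{K_i}/dQ_{K_0}\leq(\det K_i/\det K_0)^{1/2}$. Therefore
$$\alpha\sum_{i=1}^N\Big(\frac{\det K_0}{\det K_i}\Big)^{n/2}\leq\sum_{i=1}^NQ_{K_0}^{\otimes n}(\Omega_i)\leq\frac2{\alpha^2}.\qedhere$$
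\end{proof}

Let $\U_r(L)$ be the set of the kernels of the positive semidefinite matrices of rank $r$ in $L$. We identify a subspace with its orthogonal projector, so that $\U_r(L)$ is a semialgebraic set. We refer to~\cite{BCR} for the basic properties of these sets and of their dimension.

\begin{lemma}\label{kernels}
If $L$ has property $(P_n)$, then $\dim\U_r(L)<rn$ for all $r\geq1$.
\end{lemma}

\begin{proof}
After a congruence, we can assume that $I\in L$. Suppose that $a=\dim\U_r(L)\geq rn$. For an integer $T$, consider the subspaces $U\in\U_r(L)$ which are the kernel of some $B_U\in L$ with non-zero eigenvalues in $[1/T,T]$. These semialgebraic sets exhaust $\U_r(L)$, so one of them has dimension $a$. For all small $\epsilon$, it contains at least $c_1\epsilon^{-a}$ subspaces whose projectors are $\epsilon$-separated in operator norm, where $c_1>0$ does not depend on $\epsilon$.

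To each of these subspaces we associate $K_U=I+b\epsilon^{-2}B_U$. If $U\neq U'$, some unit vector $x\in U$ is at distance at least $\epsilon$ from $U'$. Then $x^TK_Ux=1$ and $x^TK_{U'}x\geq b/T$. By~\eqref{affinity}, all the affinities in this family are smaller than $\beta$ when $b$ is a large enough constant. Furthermore,
$$\sum_U(\det K_U)^{-n/2}\geq c_1\epsilon^{-a}(1+bT\epsilon^{-2})^{-rn/2}\geq c_2>0,$$
where $c_2$ does not depend on $\epsilon$.

The largest eigenvalue of $K_U$ is of order $\epsilon^{-2}$. By~\eqref{affinity} again, the affinities between families built along a rapidly decreasing sequence $\epsilon_1,\epsilon_2,\ldots$ are also smaller than $\beta$. The union of more than $\Gamma/c_2$ such families contradicts~\eqref{kraft} with $K_0=I$.
\end{proof}

We can now prove Theorem~\ref{main}(i). If its conclusion fails, Lemma~\ref{estimable} shows that $L_g$ has property $(P_n)$. By Lemma~\ref{minor}, so does the model of all symmetric matrices of size $\nu(g)$, which is a restriction of $L_g$. For this model, $\U_1$ is the set of all hyperplanes, and has dimension $\nu(g)-1$. Lemma~\ref{kernels} then gives $n\geq\nu(g)$.

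\subsection{Proof of Theorem~\ref{gram}}

The proof has two steps. We first bound the dimension of a model in terms of $\nu$. We then show that such a bound, valid for all the restrictions, controls the Gram dimension.

The first step is a linear-algebraic version of Mader's argument for finding a highly connected subgraph~\cite{Ma}, followed by an orthogonal representation in the manner of Lov\'asz {\it et al.}~\cite{LSS}. Restrictions to the kernels of rank one elements were used by Blekherman {\it et al.}~\cite{BSSV} to bound the Gram dimension from below.

\begin{lemma}\label{density}
Let $\A$ be a finite set of non-zero vectors spanning $\R^p$, with $p\geq1$, and let $L=\spn\{aa^T:a\in\A\}$. If $s$ is an integer with $\nu(L)<s$, then $\dim L\leq7sp$.
\end{lemma}

\begin{proof}
Set $w=7s$. The result is obvious when $p\leq w$, so it is enough to prove by induction on $p$ that
\begin{equation}\label{induction}
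\dim L\leq w\,(\max(p,w)-3s).
\end{equation}
For $p\leq w$, this follows from $w(w+1)/2\leq4sw$. We assume now that $p>w$. For $a\in\A$, we set
$$N_a=\{x\in\R^p:\ ax^T+xa^T\in L\}.$$

\noindent{\bf a. Some $N_a$ has dimension at most $w$.}
The model $L|_{a^\perp}$ is a restriction of $L$, and is generated as in the lemma by the non-zero projections of $\A$ on $a^\perp$. The quadratic forms vanishing on $a^\perp$ are the $ax^T+xa^T$, so $\dim L=\dim L|_{a^\perp}+\dim N_a$. Lemma~\ref{minor} and the induction hypothesis give~\eqref{induction}.

From now on, all the $N_a$ have dimension larger than $w$. We choose $s$ linearly independent vectors $a_1,\ldots,a_s$ in $\A$, and we set $F_i=N_{a_i}+\spn(a_1,\ldots,a_s)$. For $i\neq j$ and a partition $\A=\A_1\cup\A_2$, possibly with an empty part, we consider
$$p_1=\dim(F_i+\spn\A_1),\qquad p_2=\dim(F_j+\spn\A_2).$$

\noindent{\bf b. For some $i\neq j$ and some partition, $p_1+p_2\leq p+3s$.}
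Both $p_1$ and $p_2$ exceed $w$, hence both are smaller than $p$. The models generated by $\A_1$ and by $\A_2$ are deletions of $L$ (or are zero), and their sum is $L$. By Lemma~\ref{minor} and the induction hypothesis,
$$\dim L\leq w(p_1-3s)+w(p_2-3s)\leq w(p-3s).$$

\noindent{\bf c. We always have $p_1+p_2>p+3s$.}
We show that $\nu(L)\geq s$, so that this case does not occur. After a change of basis, $a_i=e_i$ for $i\leq s$. We denote by a bar the projection on the last $m=p-s$ coordinates, and we write $\bar N_i$ for the projection of $N_{a_i}$. For positive weights $(t_a)_{a\in\A}$, we set
$$K=\sum_at_a\,aa^T,\qquad\bar K=\sum_at_a\,\bar a\bar a^T,\qquad[x,y]=x^T\bar K^{-1}y\quad\text{for } x,y\in\R^m.$$

\noindent{\it Choice of the weights.}
For two subspaces $N,N'$ of $\R^m$, let $h=\dim(N\cap\bar KN'^\perp)$. The form $[\cdot,\cdot]$ has rank $\dim N-h$ on $N\times N'$, and the form $\bar K$ has rank $m-\dim N'-h$ on $N^\perp\times N'^\perp$. For generic weights, the latter rank is at least the size of any set $J\subset\A$ whose projection is independent both modulo $N$ and modulo $N'$, as one sees by specializing $t$ to the indicator of $J$. By the matroid intersection theorem of Edmonds~\cite{Ed}, the largest size of such a set is
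$$\min_{\A=\A_1\cup\A_2}\big\{\dim(N+\spn\bar\A_1)-\dim N+\dim(N'+\spn\bar\A_2)-\dim N'\big\}.$$
We apply this to $N=\bar N_i$ and $N'=\bar N_j$. For generic weights and all $i\neq j$, the rank of $[\cdot,\cdot]$ on $\bar N_i\times\bar N_j$ is then at least
$$\min\{(p_1-s)+(p_2-s)\}-m>2s.$$
We fix such positive weights.

\noindent{\it An orthogonal system.}
We construct vectors $u_j\in\bar N_j$, pairwise orthogonal for $[\cdot,\cdot]$, such that for each $i$ the linear forms $[\cdot,u_j]$, $j<i$, are independent on $\bar N_i$. Suppose that $u_1,\ldots,u_{j-1}$ are chosen and give independent forms on each $\bar N_i$ with $i\geq j$. Their orthogonal $N$ in $\bar N_j$ has codimension at most $j-1$. For $i>j$, the vectors of $N$ therefore induce on $\bar N_i$ a space of forms of dimension larger than $2s-(j-1)>j-1$. Those which induce a combination of the previous forms make a proper subspace of $N$. We take $u_j\in N$ outside these finitely many subspaces.

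\noindent{\it A limit of $L$.}
Let $L'$ be the model made of the matrices
$$A(\Delta,v,b)=\begin{pmatrix}\Delta&V\\V^T&b\bar K\end{pmatrix},$$
where $\Delta$ is an $s\times s$ diagonal matrix, $b\in\R$, and the $i$th row of $V$ is a vector $v_i\in\bar N_i$. Lift $v_i$ linearly to $x_i\in N_{a_i}$, and set
$$\phi_t(A)=t^2\sum_{i\leq s}\Delta_{ii}\,e_ie_i^T+t\sum_{i\leq s}(e_ix_i^T+x_ie_i^T)+bK\in L,\qquad G_t=t^{-1}I_s\oplus I_m.$$
Then $G_t^T\phi_t(A)G_t\to A$, so $L'$ is a limit of $L$.

The matrix $M=A(\mathrm{diag}([u_i,u_i]),u,1)$ has a zero Schur complement, since the $u_i$ are orthogonal. It is thus positive semidefinite, and the vectors $z_i=(e_i,-\bar K^{-1}u_i)$, $i\leq s$, form a basis of its kernel. Finally,
$$z_i^TA(\Delta,v,0)z_j=\Delta_{ij}-[v_i,u_j]-[u_i,v_j].$$
By choosing $v_1,v_2,\ldots,v_s$ in this order, we can give arbitrary values to the entries with $j<i$. We then adjust the diagonal with $\Delta$. So $L'|_{\ker M}$ contains all the quadratic forms, and Lemma~\ref{minor} gives $\nu(L)\geq\nu(L')\geq s$.
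\end{proof}

The second step combines a dimension count, familiar from the analysis of the Burer--Monteiro method~\cite{BVB}, with facial reduction~\cite{BW}. By convention, the Gram dimension is zero on the space $\{0\}$.

\begin{lemma}\label{halving}
For every model $L$ and every integer $q\geq1$,
$$\gd(L)\leq q+\max_U\gd(L|_U),$$
where $U$ runs over the subspaces with $\dim U\leq(\dim L)/q$ that can be reached from $L$ by successive restrictions.
\end{lemma}

\begin{proof}
We write $Y\equiv Y'$ when $\tr(AY)=\tr(AY')$ for all $A\in L$. Fix $Y\succeq0$ and $K\in L^+$. The set of the pairs $(X,Y')$ with $X\in\R^{p\times q}$, $Y'\succeq0$ and $XX^T+Y'\equiv Y$ is non-empty and compact. We choose $X$ so as to maximize $\tr(X^TKX)$ on this set. For this $X$, we choose $Y'$ of maximal rank, and we call $U$ its range.

Suppose that $q\dim U>\dim L$. Then there is a non-zero $H\in\R^{p\times q}$ with columns in $U$ such that $\tr(X^TAH)=0$ for all $A\in L$. For small $t$, the pair $(X+tH,\,Y'-t^2HH^T)$ is admissible, and the objective increases by $t^2\tr(H^TKH)>0$. This is impossible, so $\dim U\leq(\dim L)/q$.

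Next, let $V$ be a subspace which strictly contains $U$. By the maximality of the rank, the affine space of the symmetric matrices $Y''$ with range in $V$ and $Y''\equiv Y'$ contains no matrix which is positive definite on $V$. Separating it from the positive definite cone, we obtain a non-zero $M\succeq0$ in $L|_V$ with $\tr(MY')=0$. Thus $U\subset\ker M\subsetneq V$. Starting from $V=\R^p$, we therefore reach $U$ by successive restrictions.

To conclude, we replace $Y'$ by an equivalent positive semidefinite matrix with range in $U$ and rank at most $\gd(L|_U)$.
\end{proof}

The model $L_g$ has the form required in Lemma~\ref{density}, with $\A$ made of the vectors $e_i$ and of the vectors $e_i+e_j$ for the edges $ij$. This form is preserved by restriction. Set $s=\nu(g)+1$. By Lemmas~\ref{minor} and~\ref{density}, every model $L_g|_U$ reached by successive restrictions has dimension at most $7s\dim U$. Each application of Lemma~\ref{halving} with $q=14s$ then divides $\dim U$ by at least 2, and we reach $\{0\}$ in at most $\log_2(2p)$ steps. Hence $\gd(g)\leq14s\log_2(2p)$. Theorem~\ref{gram} follows, since $\nu(g)\geq1$.

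\subsection{An invertibility inequality}

In this section, $L$ is a model on $\R^p$ with $I\in L$, and $k=\gd(L)\leq p$. For a subspace $L'\subset L$ and a matrix $X$ with $p$ rows, we write $\sigma_1(X)\geq\cdots\geq\sigma_{\dim L'}(X)\geq0$ for the singular values of the linear map $T_X:B\mapsto BX$ defined on $L'$. They are at most $\|X\|$. The proof of the next lemma is a quantitative form of an argument of Flanders~\cite{Fl} on spaces of matrices of bounded rank.

\begin{lemma}\label{flanders}
Let $L'\subset L$ have dimension $j\geq1$, and set $r=\lceil j/3\rceil$ and $\delta=(1200\,p^6)^{-1}$. There is a matrix $X\in\R^{p\times k}$ with $\|X\|=1$ and $\sigma_1(X)\cdots\sigma_r(X)\geq\delta^r$.
\end{lemma}

\begin{proof}
Let $v_0=1$, and let $v_s$ be the maximum of $\sigma_1(X)\cdots\sigma_s(X)$ on the unit sphere of $\R^{p\times k}$. Any $s\times s$ minor of $T_X$ in orthonormal systems is at most $v_s\|X\|^s$ in absolute value. If the lemma fails, there is a smallest $s<j/3$ with $v_{s+1}<\delta v_s$, and $v_s>0$.

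Let $X_0$ achieve $v_s$. We denote by $W\subset\R^{p\times k}$ the span of the first $s$ left singular vectors of $T_{X_0}$, and by $L''$ the orthogonal in $L'$ of its first $s$ right singular vectors. Take $B\in L''$, $Y\in W^\perp$ and $X\in\R^{p\times k}$, all of norm one. Let $P_0(t)$ be the minor of $T_{X_0+tX}$ on these $s$ pairs of singular vectors, and let $P_1(t)$ be the minor obtained by adding $Y$ and $B$. At $t=0$ the corresponding matrices are diagonal, so
$$P_1(0)=v_s\langle Y,BX_0\rangle,\qquad P_1'(0)=v_s\langle Y,BX\rangle+\langle Y,BX_0\rangle P_0'(0).$$
The first equality gives $|\langle Y,BX_0\rangle|\leq\delta$. For $|t|\leq1/(s+1)$, we have $|P_0(t)|\leq ev_s$ and $|P_1(t)|\leq e\delta v_s$. By Bernstein's inequality, a polynomial of degree at most $s+1$ which is bounded by 1 on this interval has a derivative at 0 bounded by $(s+1)^2$. Since $s+1\leq p^2$, we get
$$|\langle Y,BX\rangle|\leq2e(s+1)^2\delta\leq\eta,\qquad\text{where }\eta=(200\,p^2)^{-1}.$$

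Let $\Pi$ be the orthogonal projector onto $W$. For $\|X\|\leq1$, the symmetry of $B$ gives
$$|\langle X,BX\rangle-\langle\Pi X,B\,\Pi X\rangle|=|\langle X-\Pi X,\,B(X+\Pi X)\rangle|\leq2\eta.$$
Let $f(X)$ be the orthogonal projection of $XX^T$ onto $L''$. We have shown that $\|f(X)-f(\Pi X)\|\leq2\eta$ on the unit ball, where $f$ is also 2-Lipschitz. An $\eta$-net of the unit ball of $W$ then shows that the image of the unit ball by $f$ is covered by $(3/\eta)^s=(600p^2)^s$ balls of radius $4\eta$.

On the other hand, let $\Delta\in L''$ with $\|\Delta\|\leq1/(2p)$. The matrix $I/(2p)+\Delta$ is positive semidefinite, with trace at most 1. Since $k=\gd(L)$, it has the same projection on $L$ as some $XX^T$ with $X\in\R^{p\times k}$. We have $\|X\|\leq1$ because $I\in L$. The image of the unit ball thus contains a ball of radius $1/(2p)$ in $L''$, a space of dimension $j-s\geq2s+1$. Comparing the volumes, we obtain $(25p)^{2s+1}\leq(600p^2)^s$, which is false.
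\end{proof}

\begin{lemma}\label{invert}
Let $Z$ be a $p\times n$ matrix whose columns are independent with law $\mathcal N(0,\Sigma)$, where $\lambda^{-1}I\preceq\Sigma\preceq\lambda I$. Set $\gamma=\min\{\|BZ\|:B\in L,\ \|B\|=1\}$.
\begin{enumerate}
\item[(a)] If $n\geq13\,k\log p$, then $\E\log(1+1/\gamma)\leq c\log(p)\log(p\lambda)$.
\item[(b)] If $n\geq k$ and $\Sigma=I$, then $\E\log(1+1/\gamma)$ is bounded by a constant depending only on $n$ and $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be a homogeneous polynomial of degree $r$ on a Euclidean space, $x$ a unit vector with $P(x)\neq 0$, and $G$ a standard Gaussian vector. Write $G=\xi x+G'$, with $\xi$ standard Gaussian and independent of $G'$. Given $G'$, we have $P(G)=P(x)\prod_{i\leq r}(\xi-z_i)$ for some complex numbers $z_i$. Since $\E\log|\xi-z|\geq\E\log|\xi|>-1$ for all $z$, we get
\begin{equation}\label{poly}
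\E\log|P(G)|\geq\log|P(x)|-r.
\end{equation}

\noindent{\it Proof of (a).}
We split the columns of $Z$ into blocks $Z_1,Z_2,\ldots$ of size $p\times k$, and we set $m_i=1+\|Z_i\|$. We construct subspaces $L=L_0\supset L_1\supset\cdots$, where $L_i$ depends only on $Z_1,\ldots,Z_i$. Suppose that $j=\dim L_{i-1}\geq1$, and set $r=\lceil j/3\rceil$ and $h=\lceil r/2\rceil$. Let $s_i$ be the $h$th singular value of $T_{Z_i}$ on $L_{i-1}$, and let $L_i$ be the orthogonal in $L_{i-1}$ of the first $h$ right singular vectors. Then $\dim L_i\leq5j/6$. Since $\dim L\leq p^2$, we reach $L_t=\{0\}$ for some deterministic $t\leq13\log p$.

We work conditionally on $Z_1,\ldots,Z_{i-1}$. Lemma~\ref{flanders} provides orthonormal systems in which an $r\times r$ minor $P(X)$ of $T_X$ is at least $\delta^r$ at some point of the unit sphere. Applying~\eqref{poly} to the polynomial $G\mapsto P(\Sigma^{1/2}G)$, we obtain
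$$\E\log|P(Z_i)|\geq r\log(\delta/\sqrt\lambda)-r.$$
Besides, $|P(Z_i)|\leq m_i^{h-1}s_i^{r-h+1}\leq m_i^r(s_i/m_i)^{r/2}$ and $\E\,m_i\leq1+p\sqrt\lambda$. It follows that $s_i>0$ almost surely and
\begin{equation}\label{step}
\E\log(m_i/s_i)\leq c\log(p\lambda).
\end{equation}

Take now $B\in L$ with $\|BZ\|\leq1$. Let $B_i$ be its projection onto $L_i$, and let $b_i=\|B-B_i\|$. By the definition of $L_i$,
$$s_i\|B_{i-1}-B_i\|\leq\|B_{i-1}Z_i\|\leq1+\|Z_i\|\,b_{i-1}\leq m_i(1+b_{i-1}).$$
So $1+b_i\leq(2m_i/s_i)(1+b_{i-1})$. Since $b_0=0$ and $b_t=\|B\|$, we get $1+1/\gamma\leq\prod_{i\leq t}(2m_i/s_i)$, and we conclude with~\eqref{step}.

\noindent{\it Proof of (b).}
Let $d=\dim L$. The $d$-dimensional models containing $I$ and with Gram dimension at most $n$ form a closed subset of the Grassmannian. Indeed, the matrices $X$ in the definition of the Gram dimension satisfy $\|X\|^2=\tr Y$, so we can extract convergent subsequences.

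On this compact set, consider the continuous function
$$v(L)=\max\{\sigma_1(X)\cdots\sigma_d(X):\ X\in\R^{p\times n},\ \|X\|=1\},$$
where the singular values are those of $T_X$ on $L$. The map sending $X\in\R^{p\times n}$ to the projection of $XX^T$ onto $L$ has an image with non-empty interior. By Sard's theorem, its differential is onto at some point. The adjoint of this differential is $2T_X$, so $v(L)>0$. Hence $v$ is bounded from below by a positive constant depending only on $n$ and $p$.

Let $P$ be a $d\times d$ minor achieving $v(L)$, and let $m=1+\|Z\|$. Then $|P(Z)|\leq m^{d-1}\gamma$, so $1+1/\gamma\leq2m^d/|P(Z)|$. We conclude with~\eqref{poly}.
\end{proof}

\subsection{Proof of Theorem~\ref{oracle} and of the upper bounds in Theorem~\ref{main}}\label{upper}

For two positive definite matrices, we set $\tau(K,K_0)=\tr(K_0^{-1}K)+\tr(K^{-1}K_0)\geq2p$.

\begin{lemma}\label{prior}
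Let $L$ be a model of dimension $d$, let $K,K_0\in L^+$, and let $C\preceq\lambda K^{-1}$ be positive definite, with $\lambda\geq1$. The set
$$\mathcal S=\{K'\in L^+:\ \KL(\PP_C,Q_{K'})\leq\KL(\PP_C,Q_K)+1/n\}$$
satisfies $-\log\mu_{L,K_0}(\mathcal S)\leq2d\log(2n\lambda\tau^2)$, where $\tau=\tau(K,K_0)$.
\end{lemma}

\begin{proof}
Take $j=\lceil\log_2\tau\rceil$ and $\epsilon=(2n\lambda\tau^2)^{-1}$. Since $K\in\mathcal B_j$, the set $(1-\epsilon)K+\epsilon\mathcal B_j$ is contained in $\mathcal B_j$. Its mass is at least $\epsilon^d/(2\tau)\geq\epsilon^{2d}$. For an element $K'=(1-\epsilon)K+\epsilon B$ of this set, we have $B\preceq2\tau K_0$, so $\tr(BC)\leq2\lambda\tau^2$. Therefore
$$\KL(\PP_C,Q_{K'})-\KL(\PP_C,Q_K)=\tfrac12\tr((K'-K)C)-\tfrac12\log\det(K^{-1}K')\leq\epsilon\lambda\tau^2+\epsilon p\leq1/n.\qedhere$$
\end{proof}

\noindent{\bf a. Location of the maximum likelihood estimator.}
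Fix a model $L$ and $K\in L^+$, and set $\lambda=\lambda(C,K)$. Consider $n'\leq n$ observations, with empirical covariance $S$. We define $\gamma$ as in Lemma~\ref{invert}, for the model $K^{-1/2}LK^{-1/2}$ and the matrix $Z=K^{1/2}[X_1,\ldots,X_{n'}]$. For $K'\in L^+$ and $B=K^{-1/2}K'K^{-1/2}$, the inequality $B^2\preceq\|B\|B$ gives
$$\gamma^2\|B\|^2\leq\|BZ\|^2\leq n'\,\|B\|\tr(K'S).$$
So, when $\gamma>0$, the likelihood has a maximizer $\hat K$ on $L^+$. It satisfies $\tr(A\hat K^{-1})=\tr(AS)$ for all $A\in L$. The choice $A=K$ gives $\tr(\hat K^{-1}K)=\tr(KS)$, whose mean is at most $\lambda p$. The choice $A=\hat K$ gives $\tr(\hat KS)=p$, and then $\tr(K^{-1}\hat K)\leq np^{3/2}\gamma^{-2}$ by the last display. Consequently,
$$\E\log\tau(K,\hat K)\leq\log(1+\lambda p)+\log(np^{3/2})+2\,\E\log(1+1/\gamma).$$
By Lemma~\ref{invert}(a), when $n'\geq13\gd(L)\log p$ we have
\begin{equation}\label{location}
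\E\log\tau(K,\hat K)\leq c\log(p)\log(np\lambda).
\end{equation}
By Lemma~\ref{invert}(b), when $n'\geq\gd(L)$ and $C=K^{-1}$, this expectation is bounded uniformly in $K\in L^+$.

\medskip
\noindent{\bf b. Risk of the mixture.}
We work conditionally on the first part of the sample, and we set $N=n_2+1$. The convexity of $\KL$ and the chain rule give the first inequality below. The second one follows by restricting $\mu$ to a set $\mathcal S$ and using Jensen's inequality:
\begin{equation}\label{mixture}
\E\big[\KL(\PP_C,\hat Q)\big]\leq\frac1N\,\KL\Big(\PP_C^{\otimes N},\int Q_{K'}^{\otimes N}d\mu(K')\Big)\leq\sup_{K'\in\mathcal S}\KL(\PP_C,Q_{K'})-\frac{\log\mu(\mathcal S)}N.
\end{equation}
We take for $\mathcal S$ the set of Lemma~\ref{prior}, with $L=L_g$ and $K_0=\hat K_g$. We have $\mu(\mathcal S)\geq\pi_g\,\mu_{L_g,\hat K_g}(\mathcal S)$ and $N\geq n/2$. Condition~\eqref{condition} allows us to use~\eqref{location} with $n'=n_1$. Together with~\eqref{weights}, this proves Theorem~\ref{oracle}.

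By Theorem~\ref{gram}, the condition of Theorem~\ref{main}(iii) implies~\eqref{condition}. The choice $K=C^{-1}$ then gives~\eqref{rate}.

For Theorem~\ref{main}(ii), we compute $\hat K$ on $L_g^+$ from the whole sample, and we use the estimator $\int Q_{K'}\,d\mu_{L_g,\hat K}(K')$. Its risk is uniformly bounded by~\eqref{mixture} with $N=1$, Lemma~\ref{prior} and the last sentence of step a.

\medskip
\noindent{\bf c. Stein risk of the maximum likelihood estimator.}
Let $K=C^{-1}\in L_g^+$, and let $\ell$ be the log-likelihood of the whole sample. The likelihood equations give $\ell(\hat K)-\ell(K')=n\,\KL(Q_{\hat K},Q_{K'})$ for all $K'\in L_g^+$. We apply Lemma~\ref{prior} with $(C,K,K_0,\lambda)$ replaced by $(\hat K^{-1},\hat K,K,1)$. On the resulting set $\mathcal S$ we have $\ell(K')\geq\ell(\hat K)-1$, so
$$n\,\KL(Q_{\hat K},Q_K)\leq1+2d_g\log\big(2n\,\tau(K,\hat K)^2\big)+\log\int e^{\ell(K')-\ell(K)}\,d\mu_{L_g,K}(K').$$
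The integral has mean 1, so its logarithm has a non-positive mean. The bound~\eqref{location} with $n'=n$ completes the proof of Theorem~\ref{main}.

\subsection{Proof of Proposition~\ref{linear}}

The arguments of Section~\ref{upper} apply to any model, with the prior $\mu=\mu_{L,\hat K}$, and they give the two upper bounds. For the lower bound, assume that $R_n(L)<\infty$. By Markov's inequality and Lemmas~\ref{estimable} and~\ref{minor}, the model $L$ and all its minors have property $(P_n)$.

We call \emph{flag} of $L$ a chain $\{0\}=V_0\subsetneq V_1\subsetneq\cdots\subsetneq V_l=\R^p$ of kernels of positive semidefinite elements of $L$. The flags form a semialgebraic set, which is a finite union indexed by the sequences $(\dim V_i)$. We write $F(L)$ for its dimension.

\medskip
\noindent{\bf a. We have $\dim L\leq F(L)+p$.}
For each kernel $V$, choose in a semialgebraic way a matrix $B(V)\succeq0$ in $L$ with kernel $V$. Let $K\succeq0$ be a non-zero element of $L$ with kernel $V$. If we subtract from $K$ the largest multiple of $B(V)$ which keeps it positive semidefinite, the kernel strictly increases. By iteration, every $K\in L^+$ can be written $\sum_{i<l}t_iB(V_i)$ for some flag and some real numbers $t_i$, with $l\leq p$. The open set $L^+$ is thus contained in a semialgebraic image of a set of dimension at most $F(L)+p$.

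\medskip
\noindent{\bf b. We have $F(L)\leq2np\log_2p$.}
We use induction on $p$. There is a single flag when the ambient dimension is 0 or 1. Otherwise, fix the sequence $(\dim V_i)$, and let $a$ be such that $\dim V_a\leq p/2<\dim V_{a+1}$. By Lemma~\ref{kernels}, the pair $(V_a,V_{a+1})$ ranges over a set of dimension at most $2np$.

Given this pair, $(V_i)_{i\leq a}$ is a flag of the restriction $L|_{V_a}$, and $(V_i\cap V_{a+1}^\perp)_{i>a}$ is a flag of the deletion $\{A\in L:V_{a+1}\subset\ker A\}$. These two models live on spaces of dimension at most $p/2$. Adding the dimensions of the base and of the fibers, we get
$$F(L)\leq2np+2\cdot np\log_2(p/2)=2np\log_2p.$$

\noindent{\bf c. Conclusion.}
Set $u=\log_2(2p)$. We prove by induction on $p$ that property $(P_n)$ implies $\gd(L)\leq3nu^2$. By steps a and b, the integer $q=\lceil2(\dim L)/p\rceil$ is at most $3+4n(u-1)\leq n(4u-1)$. The subspaces $U$ in Lemma~\ref{halving} then have dimension at most $p/2$, and
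$$\gd(L)\leq n(4u-1)+3n(u-1)^2\leq3nu^2.$$
This proves Proposition~\ref{linear}.

\end{document}
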